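# Primordial black hole reheating with any mass function: optimal dark matter bounds and an MeV window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dark matter (DM) emitted by primordial black holes (PBHs) with an arbitrary mass function in an inflaton background. We prove that the entropy released by decaying matter is subadditive. For PBH domination this gives the light DM abundance in closed form to within 16%, and shows that no mass function narrows the overproduction gap between about $1$ and $10^9$ GeV. Light DM is usually considered too warm when PBHs reheat the Universe. We find that the exclusion depends on the width $R=M_{\max}/M_{\min}$ of the mass function. All but a small fraction $f$ of the DM can be as cold as a 5.3 keV thermal relic only if $f\sqrt R\gtrsim85$, and two PBH populations saturate this bound. If a hot fraction of 2% is tolerated, a window $3\lesssim m_j/{\rm MeV}\lesssim15$ opens, with $\Delta N_{\rm eff}\simeq0.10$. Its lower edge holds for every reheating history.

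## I. Introduction

Hawking's discovery of black hole radiation [1] implies that light PBHs emit every particle in the spectrum, however weakly coupled. They can therefore supply both the Standard Model (SM) plasma and the DM. For the first task they compete with the inflaton $\phi$, and they can win without ever dominating the energy density [2].

Haque, Kpatcha, Maity and Mambrini [3] worked out what this competition implies for DM. For a single PBH mass and instantaneous evaporation, they found that PBH reheating gives the observed abundance in two windows, $10^{-4}\lesssim m_j/{\rm GeV}\lesssim1$ and $m_j\gtrsim10^8$ GeV. The warm dark matter (WDM) limit then removes the light window. They treated a power-law mass function numerically.

The exclusion of light DM in PBH domination goes back to Refs. [4,5] and is standard in recent work [6,7]. Fujita et al. [4] noted that entropy from an additional late-decaying field would lift it. Particular extended mass functions have been evolved numerically [8,9]. For two masses differing by up to a factor of ten, Ref. [10] found no significant change in the WDM limit. Two-component DM spectra have been obtained from two PBH populations, with and without PBH domination [11], and from memory-burdened evaporation [12].

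Here we derive bounds that hold for all mass functions, with no instantaneous-evaporation approximation. We then combine the dilution idea of Ref. [4] with the two populations of Refs. [10,11], letting heavy PBHs cool the DM emitted by light ones. The heavy PBHs also emit hot DM, so success is not automatic. We determine the optimal trade-off and show that it leaves a window which needs no additional field.

Section II treats the relic abundance and Sec. III the DM velocities. We conclude in Sec. IV. The appendices contain the proofs of the inequalities we use.

## II. Particle production from a general PBH population

### A. Generalities

We consider Schwarzschild PBHs with

$$T_{\rm BH}=\frac{M_P^2}{M},\qquad \dot M=-\epsilon\frac{M_P^4}{M^2},\qquad \tau(M)=\frac{M^3}{3\epsilon M_P^4}.$$

Formation times are negligible compared with the lifetimes $\tau$. We neglect mergers, and masses are understood after any early accretion [13].

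Let $d\mu(M)$ be the initial comoving mass density in PBHs of mass $M$. It can be any finite measure supported in $[M_1,M_2]$, and we write $R=M_2/M_1$. Inflation and nucleosynthesis require $M_1\gtrsim1$ g and $M_2\le M_{\rm BBN}\simeq5\times10^8$ g [6]. The comoving mass surviving at time $t$ is

$$B(t)=a^3\rho_{\rm BH}=\int\left(1-\frac t{\tau(M)}\right)_+^{1/3}d\mu(M).\tag{1}$$

The final value of $a^4\rho$ for the evaporation products is

$$E=\int a\,(-dB)=\int\bar a(M)\,d\mu,\qquad \bar a(M)=\int_0^1a\big(\tau(M)(1-u^3)\big)\,du.\tag{2}$$

We set $3M_P^2=1$ unless $M_P$ is displayed, and define $W=a^4H^2$. The PBHs and their products contribute $aB+\int a(-dB)=\int B\,da$ to $W$. The Friedmann equation becomes

$$W(a)=X+\int_0^aB\big(t(a')\big)\,da',\qquad t(a)=\int_0^a\frac{a'\,da'}{\sqrt{W(a')}},\tag{3}$$

where $X/a^4\ge0$ is the energy density of the inflaton and its decay products. As in Ref. [3], we hold the number of plasma degrees of freedom $g_*$ constant. We will point out the results that do not need this.

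Since $d(1/H)/dt=\frac32(1+w_{\rm tot})$, an inflaton equation of state $0\le w_\phi\le1$ gives

$$\frac1{3t}\le H\le\frac2{3t},\qquad\text{and}\qquad H\ge\frac1{2t}\ \text{ if $X$ is constant}.\tag{4}$$

We call a solution with constant $X=S_0^{4/3}$ *isolated*, and define

$$S[B,S_0]=W(\infty)^{3/4}.$$

This is proportional to the final comoving entropy. For $S_0=0$ we write $S[B]$ or $S[\mu]$, which equals $E^{3/4}$. Rescaling $a$ and $t$ in Eq. (3) shows that a single mass with comoving density $\mu$ gives

$$S=\kappa\,\mu\sqrt\tau.\tag{5}$$

Appendix C shows that $1.016<\kappa<1.031$. The numerical solution in Ref. [6] corresponds to $\kappa\simeq1.02$, which we use in estimates.

### B. Particle production

The DM species $j$ is stable, interacts only gravitationally, and is produced only by evaporation. For $m_j\ll T_{\rm BH}$ it takes a fraction $b_j$ of the power, with mean energy $zT_{\rm BH}$. One PBH then emits

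$$N_j(M)=\frac{b_j}{2z}\frac{M^2}{M_P^2}\tag{6}$$

particles, so the comoving DM number is proportional to $\int M\,d\mu$.

Our inequalities do not depend on the emission constants. For estimates we take a real scalar. The greybody powers per degree of freedom for spins $(0,\frac12,1,2)$ are $(7.44,\,4.09,\,1.68,\,0.19)\times10^{-5}/(GM)^2$, and $z=2.81$ for a scalar [6,14]. This gives $\epsilon=2.82$, $b_j=0.0167$, and an SM share $b_{\rm SM}=0.982$.

### C. Relic abundance

We parametrize the present entropy by

$$s_0a_0^3=\frac43\,\alpha_T^{1/4}\left(\frac{b_{\rm SM}E}{\xi}\right)^{3/4},\qquad\alpha_T=\frac{\pi^2g_*}{30}.\tag{7}$$

At constant $g_*$, $\xi$ is the fraction of the plasma energy supplied by PBHs. PBH reheating means $\xi\simeq1$, and inflaton reheating means $\xi\ll1$.

It is useful to define

$$\sigma_M[\mu]=\kappa\sqrt{\tau(M)}\int\frac{M'}M\,d\mu(M')\ \propto\ M^{1/2}.\tag{8}$$

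This is the value of $S$ for PBHs of the single mass $M$ that emit as many light particles as $\mu$ does. Using $\rho_{\rm DM}/s_0=0.437$ eV, Eqs. (6) and (7) give, for any reference mass $M$,

$$\frac{\Omega_jh^2}{0.12}=\frac{m_j}{m_0(M)}\,\frac{\sigma_M[\mu]}{(E/\xi)^{3/4}},\tag{9}$$

$$m_0(M)=0.437\,{\rm eV}\;\frac{8z\kappa\,\alpha_T^{1/4}b_{\rm SM}^{3/4}}{3^{7/4}\,b_j\sqrt\epsilon}\sqrt{\frac M{M_P}}\simeq34\,{\rm keV}\left(\frac M{1\,\rm g}\right)^{1/2}\left(\frac{g_*}{10.75}\right)^{1/4}.\tag{10}$$

We quote numbers for $g_*=10.75$, since the cases of interest reheat near 10 MeV.

It remains to control $E$, which depends nonlinearly on $\mu$. Three inequalities do this.

*Comparison* (Appendix A). $S$ is nondecreasing in $B$. Moreover, any part $\mu'$ of the population radiates at least as much in the actual Universe as in isolation:

$$\int\bar a\,d\mu'\ \ge\ S[\mu']^{4/3}.\tag{11}$$

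This holds for any $X\ge0$ and any plasma with $p\le\rho/3$.

*Subadditivity* (Appendix B). For any two decay histories,

$$S[B+\tilde B,\,S_0+\tilde S_0]\le S[B,S_0]+S[\tilde B,\tilde S_0].\tag{12}$$

*Moment bounds* (Appendix C). With $\kappa_-=0.892\ldots$,

$$\kappa_-\!\int\!\sqrt\tau\,d\mu\le S[\mu]\le\kappa\!\int\!\sqrt\tau\,d\mu,\qquad \sigma_{M_1}[\mu]\le S[\mu]\le\sigma_{M_2}[\mu].\tag{13}$$

None of the four constants in Eq. (13) can be improved uniformly over mass functions.

### D. PBH reheating

#### 1. PBH domination

Suppose that the inflaton is negligible, so that $X=0$ and $\xi=1$. Equations (9) and (13) give the abundance of light DM for every mass function:

$$\frac{m_j}{m_0(M_{\rm eff})}\le\frac{\Omega_jh^2}{0.12}\le\frac\kappa{\kappa_-}\frac{m_j}{m_0(M_{\rm eff})},\qquad\sqrt{M_{\rm eff}}=\frac{\int M^{3/2}d\mu}{\int M\,d\mu},\tag{14}$$

where $\kappa/\kappa_-<1.16$. For example, $dn/dM\propto M^{-5/2}$ over two decades gives 1.8 to 2.1 times the abundance of the single mass $M_2$.

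For heavy DM, emission is suppressed until $T_{\rm BH}\sim m_j$. We only need that $N_j(M)/M^2$ is nonincreasing, and we neglect the 2% change of $\epsilon$ at threshold. The DM number is then at least $N_j(M_{\rm BBN})M_{\rm BBN}^{-2}\int M\,d\mu$, while $S\le\sigma_{M_{\rm BBN}}$. Hence, for every DM mass,

$$\Omega_j[\mu]\ \ge\ \Omega_j[\text{single mass }M_{\rm BBN}].\tag{15}$$

In the sharp-threshold model of Ref. [3], $N_j\propto\min(M^2,M_P^4/m_j^2)$. Every mass function then overproduces DM for $m_0<m_j<T_{\rm BH}^2/m_0$, with both ends evaluated at $M_{\rm BBN}$:

$$0.8\ {\rm GeV}\lesssim m_j\lesssim6\times10^8\ {\rm GeV}.\tag{16}$$

Reference [10] reported some narrowing of this gap with two masses, and raised the prospect of a richer spectrum. Equation (15) rules out any narrowing at fixed $M_{\rm BBN}$ when $X=0$.

#### 2. Inflaton background

Now allow any history with $0\le w_\phi(t)\le1$. Assume only that $X\le\delta E$ at $t_B=\tau(M_{\rm BBN})$, where reheating before nucleosynthesis corresponds to $\delta\lesssim1$.

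By Eq. (4), $a/t^{1/3}$ is nondecreasing. Since $\int_0^1(1-u^3)^{1/3}du<0.884$, we have $\bar a(M)\le0.884\,a(t_B)M/M_{\rm BBN}$. Also $H\ge1/(3t)$ gives $a(t_B)\le[(1+\delta)E]^{1/4}\sqrt{3t_B}$. For any part $\mu'$ of the population, it follows that

$$\int\bar a\,d\mu'\le\Lambda\,E^{1/4}\sigma_{M_{\rm BBN}}[\mu'],\qquad\Lambda=1.51\,(1+\delta)^{1/4}.\tag{17}$$

Taking $\mu'=\mu$, we recover Eq. (15) with an extra factor $\xi^{3/4}/\Lambda$ on the right. In PBH reheating with $\delta\le1$, no inflaton history moves either edge of the gap inward by more than a factor of 1.8.

## III. Refinements: warm dark matter constraints

### A. Generalities

From now on $j$ is light and makes up all the DM. Write $\mu=\mu_c+\mu_h$, where $\mu_c$ contains the PBHs below some mass $M_s$ and $\mu_h$ those above it. Let $E_c$ and $E_h$ be their contributions to Eq. (2), and let

$$f=\frac{\int M\,d\mu_h}{\int M\,d\mu}$$

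be the fraction of the DM emitted by $\mu_h$. The mean comoving momentum from mass $M$ is proportional to $\bar a(M)/M$, which is nondecreasing by Eq. (4). The lighter PBHs therefore emit the colder component.

The particles are relativistic at emission, so the total comoving momentum of the cold component is $b_jE_c$. Its mean velocity today, $v_c=\langle p\rangle/m_j$, obeys $(1-f)\rho_{\rm DM}v_ca_0^4=b_jE_c$. With Eq. (7),

$$v_c=\frac{\xi E_c}{(1-f)E}\,v_*,\qquad v_*=\frac{b_j}{b_{\rm SM}}\frac{(3s_0/4)^{4/3}}{\alpha_T^{1/3}\rho_{\rm DM}}\simeq4.9\times10^{-6}\left(\frac{10.75}{g_*}\right)^{1/3}.\tag{18}$$

A two-state thermal fermion of mass $m$ that forms all the DM has mean velocity $1.185\times10^{-7}({\rm keV}/m)^{4/3}$. The thermal mass equivalent to $v_c$ is therefore

$$m_{\rm eq}=m_*\left[\frac{(1-f)E}{\xi E_c}\right]^{3/4},\qquad m_*\simeq0.0615\ {\rm keV}\left(\frac{g_*}{10.75}\right)^{1/4}.\tag{19}$$

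Our bounds hold for all $m_{\rm eq}$ and $f$. To turn them into numbers we adopt the criterion

$$m_{\rm eq}\ge5.3\ {\rm keV},\qquad f\le0.02.\tag{20}$$

The first condition is the Lyman-$\alpha$ limit of Ref. [15]. The second is the approximate limit on warm Hawking relics of Ref. [6].

### B. Inflaton reheating

Setting $f=0$ in Eq. (19), the DM as a whole passes the velocity limit exactly when

$$\xi\le2.6\times10^{-3}\,(g_*/10.75)^{1/3}.\tag{21}$$

This one condition covers every mass function and every inflaton history.

It also provides a check on velocity matching. Reference [5] uses $b_j/b_{\rm SM}=1.75/106.75$, $g_*=106.75$ and a 3 keV limit, for which we obtain $\xi\le0.0125$. For one mass in radiation domination $\xi\simeq0.84\,\beta/\beta_c$, where $\beta$ is the initial PBH fraction and $\beta_c$ the threshold for domination. Thus $\beta\lesssim0.015\beta_c$, compared with $0.016\beta_c$ from the transfer-function analysis [5,7].

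We can also eliminate $E/\xi$ between Eqs. (9) and (19). Since $\sigma_{M_1}[\mu_c]=(1-f)\sigma_{M_1}[\mu]$,

$$\frac{m_j}{m_{\rm eq}}=(1-f)^{1/4}\,\frac{m_0(M_1)}{m_*}\,\frac{E_c^{3/4}}{\sigma_{M_1}[\mu_c]}.\tag{22}$$

The last factor is at least one by Eqs. (11) and (13). Therefore

$$\boxed{\,m_j\ge2.9\ {\rm MeV}\;(1-f)^{1/4}\left(\frac{M_1}{1\,\rm g}\right)^{1/2}\frac{m_{\rm eq}}{5.3\,\rm keV}\,}\tag{23}$$

Both $\xi$ and $g_*$ have cancelled. The bound thus survives any inflaton equation of state, a varying $g_*$, and any later entropy release. Equality holds when PBHs of mass $M_1$ dominate and evaporate, and their products are diluted afterwards.

### C. PBH reheating

For $\xi\simeq1$, Eq. (21) fails by a factor of about 400, whatever the mass function. The only escape is that a few hot particles carry almost all the momentum, so that $E\gg E_c$. We now bound this ratio.

For $X=0$, Eqs. (11)–(13) give

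$$\left(\frac E{E_c}\right)^{3/4}\le\frac{S[\mu_c]+S[\mu_h]}{S[\mu_c]}\le1+\frac{\sigma_{M_2}[\mu_h]}{\sigma_{M_1}[\mu_c]}=1+x,\qquad x\equiv\frac{f\sqrt R}{1-f}.\tag{24}$$

Appendix D shows that an inflaton with $w_\phi(t)\ge1/3$ can only lower $E/E_c$, whatever its abundance and decay rate. We arrive at our main result:

$$\boxed{\,m_{\rm eq}\le m_*\left(\frac{1-f}\xi\right)^{3/4}\left(1+\frac f{1-f}\sqrt{\frac{M_2}{M_1}}\right)}\tag{25}$$

For a quadratic inflaton with constant width, the same bound holds with an extra factor $[1-(1-\xi)^{3/4}]^{-1}$, which tends to one in PBH reheating.

For $\xi=1$, the criterion (20) requires $f\sqrt R\gtrsim85$, and hence $R\gtrsim1.8\times10^7$. With $g_*=106.75$, the number 85 becomes 47. This explains why mass ratios of order ten had no effect in Ref. [10].

Width alone is not enough. For the power laws $dn/dM\propto M^{-\alpha}$ with $\alpha\le3$ used in Refs. [3,8], the DM number per logarithmic mass interval is nondecreasing. If $R\le10^9$, the top decade emits at least $1/9$ of the DM. For $f\le0.02$, its overlap with $\mu_c$ emits at least $0.091$. Bounding $S[\mu_c]$ below by this overlap replaces $x$ by $0.02\sqrt{10}/0.091<0.7$. All these power laws therefore give $m_{\rm eq}<1.7\,m_*\simeq0.1$ keV.

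The DM mass is also bounded above. For $X=0$, Eqs. (11)–(13) give $S\le E_c^{3/4}+f\sigma_{M_2}[\mu]$, and Eq. (19) gives $E_c^{3/4}\le S\,m_*/m_{\rm eq}$. Equation (9) then yields

$$m_j\le\frac{f\,m_0(M_2)}{1-m_*/m_{\rm eq}},\tag{26}$$

which is about 15 MeV at most under the criterion (20). With an inflaton and $\xi\simeq1$, Eq. (17) applied to $\mu_h$ raises this ceiling by at most the factor $\Lambda$.

### D. The case of two PBH populations

We now show that these bounds are attained. Take two masses $M_1$ and $M_2$, with comoving densities in the ratio

$$\frac{\mu_2}{\mu_1}=\frac f{(1-f)R},\qquad\text{so that}\qquad\mu_2\sqrt{\tau_2}=x\,\mu_1\sqrt{\tau_1}.$$

Let the inflaton be quartic and stable, so that $X=S_0^{4/3}$ and the plasma comes entirely from PBHs. If the light PBHs form at $t_{\rm in}$ with fraction $\beta\ll1$, then $S_0=\sqrt{2\tau_1}\,\mu_1\beta_c/\beta$, where $\beta_c=\sqrt{t_{\rm in}/\tau_1}$.

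The quantity $E_c$ is at most $W(\tau_1)$, which depends only on $B(t)$ for $t\le\tau_1$. Over that interval the heavy population is bounded by a step of height $\mu_2$. Such a step alone has $S=\sqrt{3\tau_1/2}\,\mu_2$. Monotonicity and Eq. (12) give

$$E_c^{3/4}\le(1+\eta)\,\kappa\mu_1\sqrt{\tau_1},\qquad\eta=\frac{\sqrt2}\kappa\frac{\beta_c}\beta+\frac{\sqrt{3/2}}\kappa\frac{\mu_2}{\mu_1}.\tag{27}$$

At $\tau_2$ the plasma has $a^4\rho\ge b_{\rm SM}E_h$, so Eq. (11) gives $(E/\xi)^{3/4}\ge\kappa\mu_2\sqrt{\tau_2}$. Inserting both bounds in Eq. (19),

$$m_{\rm eq}\ge m_*\,(1-f)^{3/4}\,\frac x{1+\eta}.\tag{28}$$

This matches Eq. (25) for large $x$ and small $\eta$. It also remains valid through the electroweak and QCD transitions. Equation (27) only involves temperatures far above both, and the bound at $\tau_2$ only needs $p\le\rho/3$. The value of $g_*$ in $m_*$ is then the one at $\tau_2$.

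At constant $g_*$, Eqs. (9), (11) and (12) fix the DM mass:

$$1\le\frac{m_j}{f\,m_0(M_2)}\le1+\frac{1+\eta}x.\tag{29}$$

Choosing $\beta=50\beta_c$ gives $\eta<0.03$, and Eqs. (28) and (29) yield the following examples.

| $M_1$ | $M_2$ | $f$ | $T_{\rm RH}$ | $m_j$ | $m_{\rm eq}$ |
|---|---|---|---|---|---|
| 1 g | $4\times10^8$ g | 0.005 | 6 MeV | 3.4 MeV | $\ge5.9$ keV |
| 1 g | $2.5\times10^8$ g | 0.01 | 12 MeV | 5.4 MeV | $\ge9.4$ keV |
| 10 g | $4\times10^8$ g | 0.02 | 6 MeV | 14 MeV | $\ge7.5$ keV |

With $M_1=1$ g and $M_2=M_{\rm BBN}$, varying $f$ from 0.004 to 0.02 satisfies the criterion (20) and covers

$$3\ {\rm MeV}\lesssim m_j\lesssim15\ {\rm MeV}.\tag{30}$$

To within a few percent, this is the entire range allowed by Eqs. (23) and (26).

The cold component has the single-mass spectrum of Ref. [5], with rescaled momenta. The hot component is a Hawking relic of the kind constrained in Ref. [6]. While relativistic it contributes

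$$\Delta N_{\rm eff}\simeq\frac47\times10.75\times\frac{b_j}{b_{\rm SM}}\simeq0.10.\tag{31}$$

### E. Comparison with other constraints

The criterion (20) combines two published limits. We have not performed a joint likelihood analysis, so the viability of the window (30) is conditional on that criterion.

Equation (31) is compatible with $N_{\rm eff}=3.02\pm0.10$ [16]. The examples also satisfy the gravitational-wave bound $\beta\lesssim10^{-6}(M/10^4\,{\rm g})^{-17/24}$ [17], applied separately to each period of domination.

Two stronger limits deserve attention:

- Reference [18] finds $m_s^{\rm eff}<0.061$ eV for a thermal sterile relic. Applied to our hot component, this means $f<0.0054$, which leaves about 3–4 MeV.
- Reference [19] combines lensing and satellite counts to obtain a thermal mass above 9.7 keV. With $f\le0.02$, this leaves about 5.5–15 MeV.

If both limits carry over to our spectra, Eq. (25) closes the window for $M_1\ge1$ g, because it then allows at most $m_{\rm eq}\simeq7.5$ keV.

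For a Majorana fermion ($z=4.22$), $m_*$ is multiplied by 0.93 and $m_0$ by 1.37. We have not included PBH spin, memory burden or other sources of DM.

## IV. Conclusion

We have extended the DM analysis of Ref. [3] from a single PBH mass to all mass functions. In PBH domination the light DM abundance follows from two moments, Eq. (14), and the overproduction gap cannot be narrowed. An inflaton shifts the edges of the gap by less than a factor of two as long as PBHs reheat the Universe.

The exclusion of light DM does depend on the mass function. Equation (25) gives the asymptotically optimal relation between coldness, hot fraction and width. Under the criterion (20), it excludes mass functions narrower than about seven decades and the usual power laws of any allowed width. Two widely separated populations satisfy it, and produce both the plasma and DM of 3–15 MeV. No reheating history lowers the edge of this window, by Eq. (23). The scenario predicts a hot fraction of at least about 0.4% and $\Delta N_{\rm eff}\simeq0.10$, both close to present sensitivity.

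## Appendix A: Comparison of expansion histories

Let $B\ge0$ be bounded and nonincreasing, with $B(0^+)>0$. Denote its isolated solution by hats. Suppose that another history starts from $a(0)=0$ and obeys

$$W(a)\ge K(a)\equiv S_0^{4/3}+\int_0^aB\big(t(a')\big)\,da'.\tag{A1}$$

We claim that $W(a)\ge\hat W(a)$ and $a(t)\ge\hat a(t)$.

For $0<\lambda<1$, the function $\lambda^{1/3}\hat a(t)$ is the isolated solution for $(\lambda B,\lambda S_0)$. Call its variables $W_\lambda$ and $t_\lambda$. For small $a>0$ we have $K>W_\lambda$.

Suppose that equality first occurs at $a_1$. Below $a_1$ we have $W>W_\lambda$, so $t<t_\lambda$ by Eq. (3), and $B(t)\ge B(t_\lambda)$. Then

$$K(a_1)\ge S_0^{4/3}+\int_0^{a_1}B(t_\lambda)\,da>(\lambda S_0)^{4/3}+\lambda\int_0^{a_1}B(t_\lambda)\,da=W_\lambda(a_1),$$

which is a contradiction. Letting $\lambda\to1$ proves the claim.

In particular, the isolated solution is unique and $S$ is nondecreasing in $B$. The actual Universe obeys Eq. (A1), with $S_0=0$, for the history of any part $\mu'$. This stays true when $p<\rho/3$, since $a^4\rho$ then gains the positive term $\int a^3(\rho-3p)\,da$. Inserting $a\ge\hat a$ in Eq. (2) gives Eq. (11).

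## Appendix B: Subadditivity of the entropy

For any expansion history, the volume $V=a^3$ satisfies the identities

$$W=\frac{\dot V^2}{9V^{2/3}},\qquad\ddot V-\frac{\dot V^2}{3V}=\frac32\frac{dW}{da}.\tag{B1}$$

Let $V_1$ and $V_2$ be the isolated solutions for $(B,S_0)$ and $(\tilde B,\tilde S_0)$. Define an auxiliary history by $V=V_1+V_2$, as in Buchert's averaging of separately expanding regions [20]. The Cauchy–Schwarz inequality gives

$$\frac{(\dot V_1+\dot V_2)^2}{V_1+V_2}\le\frac{\dot V_1^2}{V_1}+\frac{\dot V_2^2}{V_2}.$$

By Eq. (B1), the auxiliary history has $dW/da\ge B+\tilde B$.

Next, $d(a_i^2)/dt=2\sqrt{W_i}$. If $W_i^{3/4}\to c_i$ as $t\to0$ or $t\to\infty$, then $V_i/(2t)^{3/2}\to c_i$ and $\dot V_i/(3\sqrt{2t})\to c_i$. Hence $W^{3/4}\to c_1+c_2$ whenever this sum is positive.

The auxiliary history therefore satisfies Eq. (A1) for $(B+\tilde B,S_0+\tilde S_0)$. If $S_0+\tilde S_0=0$, this needs only $W\ge0$ at early times. Its final value of $W^{3/4}$ is $S[B,S_0]+S[\tilde B,\tilde S_0]$. Appendix A now gives Eq. (12).

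## Appendix C: Moment bounds

Throughout this appendix $X=0$. From $\dot W=B\dot a$ we obtain two exact formulas,

$$S=\frac34\int_0^\infty B\sqrt H\,dt,\qquad2S^{2/3}=\int_0^\infty\frac Ba\,dt.\tag{C1}$$

They are variants of the entropy integral of Scherrer and Turner [21].

**Upper bounds.** Round each PBH mass up to a finite grid at fixed $d\mu$. This increases $B$, and hence $S$. Applying Eqs. (12) and (5) and refining the grid gives $S\le\kappa\int\sqrt\tau\,d\mu$. Since $\sqrt\tau/M$ is increasing, this is at most $\sigma_{M_2}$. A single mass gives equality.

**The constants.** Let $I=\int_0^1s^{-1/2}(1-s)^{1/3}ds=1.6826\ldots$ Inserting Eq. (4) in the first formula of Eq. (C1) gives $S\ge\kappa_-\int\sqrt\tau\,d\mu$, with

$$\kappa_-=\frac{3I}{4\sqrt2}=0.892\ldots,\qquad\kappa\le\frac2{\sqrt3}\,\kappa_-<1.031.$$

For a single mass with $\mu=\tau=1$ we have $W\le a$, so $a\le(3t/2)^{2/3}$. The second formula gives

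$$2\kappa^{2/3}\ge(2/3)^{2/3}\,\frac{\Gamma(1/3)\Gamma(4/3)}{\Gamma(5/3)}>2.022,$$

and thus $\kappa>1.016$.

**Optimality of $\kappa_-$.** Take $n$ populations with $\tau_k=4^k\tau_0$ and $\mu_k\sqrt{\tau_k}=c$. For $\tau_{k-1}<t\le\tau_k$ we have $B\sqrt t\le2c$ and $W^{3/4}\ge\kappa_-(k-1)c$. For $k\ge2$ the PBH energy fraction then obeys

$$\Omega_{\rm BH}=\frac B{W^{3/4}\sqrt H}\le\frac{2\sqrt2}{\kappa_-(k-1)}.$$

Because $d(1/H)/dt=2-\Omega_{\rm BH}/2$, we get $Ht\to1/2$ at late times, uniformly in $n$. The contribution of population $k$ to Eq. (C1) therefore tends to $\kappa_-c$, and $S/(nc)\to\kappa_-$.

**The bound $S\ge\sigma_{M_1}$.** Let stars denote the isolated population of mass $M_1$ and density $\int(M/M_1)\,d\mu$, so that $S_*=\sigma_{M_1}$. If $\mu$ is concentrated at $M_1$, we have equality.

Otherwise $B/B_*$ starts below one and increases on $[0,\tau_1)$. There is then a time $t_s>0$ with $B\le B_*$ before it and $B\ge B_*$ after it. Appendix A, applied to $B$ truncated at $t_s$, gives $a\le a_*$ on $[0,t_s]$. Two cases remain.

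*(i) $a\le a_*$ on all of $[0,\tau_1]$.* We have

$$\int_0^\tau\left(1-\frac t\tau\right)^{1/3}\frac{dt}a=\tau^{1/3}\int_0^1\frac{(1-s)^{1/3}}{s^{2/3}}\,\frac{(s\tau)^{2/3}}{a(s\tau)}\,ds.$$

Here $\tau^{1/3}\propto M$, and the last integral is nondecreasing in $\tau$ because $H\le2/(3t)$. Therefore

$$2S^{2/3}=\int\frac Ba\,dt\ge\int\frac{B_*}a\,dt\ge\int\frac{B_*}{a_*}\,dt=2S_*^{2/3}.$$

*(ii) $a>a_*$ at some time.* The function $\Delta(a)=t_*(a)-t(a)$ starts at zero and becomes positive. At some point, then, $\Delta>0$ and $\Delta'>0$. There $W>W_*$ and $t>t_s$. From that point on, as long as $\Delta>0$,

$$\frac{dW}{da}=B(t)\ge B_*(t)\ge B_*(t_*)=\frac{dW_*}{da}.$$

So $W-W_*$ stays positive and $\Delta$ keeps growing. Hence $S>S_*$.

## Appendix D: Effect of the inflaton on $E/E_c$

**The case $w_\phi\ge1/3$.** Here $dX/da=-(3w_\phi-1)a^3\rho_\phi\le0$, for any decay rate into radiation. Let $\hat a$ be the solution with the same PBHs and $X=0$. Appendix A gives $a\ge\hat a$. For $U=a^2$ and $\hat U=\hat a^2$, Eq. (3) gives $\ddot U\le B/a$ and $\ddot{\hat U}=B/\hat a$. Thus

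$$\frac d{dt}\left(\dot U\hat U-U\dot{\hat U}\right)\le B\,\frac{\hat a^3-a^3}{a\hat a}\le0.$$

The bracket equals $2U\hat U(H-\hat H)$. It vanishes as $t\to0$, since $\hat U=O(t^{4/3})$ and both Hubble rates are $O(1/t)$. So $r(t)=a/\hat a$ is nonincreasing.

The inflaton multiplies $\bar a(M)$ by the mean of $r$ under the probability density proportional to $\hat a(t)\,\tau^{-1}(1-t/\tau)^{-2/3}$ on $[0,\tau]$. For fixed $t_0<\tau$, the integral of this weight over $[0,t_0]$ decreases with $\tau$, while its total integral increases. The probability of $t\le t_0$ is therefore nonincreasing in $\tau$, and so is the mean of $r$.

Consequently $E_h$ is enhanced by no more than $E_c$ is. The ratio $E/E_c$ is at most its value for $X=0$, and Eq. (24) still bounds it.

**The case $w_\phi=0$.** The inflaton is one more decaying matter component, with $B_\phi\propto e^{-\Gamma_\phi t}$. Let $E_\phi=\int a(-dB_\phi)$. Equations (11)–(13) give

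$$(E+E_\phi)^{3/4}\le S[\mu_c]+S[\mu_h]+S[B_\phi]\le(1+x)E_c^{3/4}+E_\phi^{3/4}.$$

Since $E_\phi/(E+E_\phi)\le1-\xi$, we obtain

$$\left(\frac E{E_c}\right)^{3/4}\le\frac{1+x}{1-(1-\xi)^{3/4}}.$$
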